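\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Differences of real-rooted polynomials and $f$-vectors]{Successive differences of real-rooted polynomials and $f$-vectors of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real-rooted polynomial, simplicial complex, $f$-vector, Kruskal--Katona theorem, $O$-sequence, simplicial polytope, totally real algebraic integer}

\subjclass[2020]{05E45, 52B05, 26C10, 05D05}

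\begin{abstract}
We show that for a real-rooted polynomial with nonnegative integer coefficients and constant term one, the successive differences of the increasing coefficients form the $f$-vector of a simplicial complex. This answers a question of Kubitzke and Welker, which Brenti recorded as a stronger form of his problem on $h$-vectors of simplicial polytopes. The same holds for differences of every order. We also show that in Brenti's problem, real-rootedness can be replaced by a weak form of Newton's inequalities.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $(f_0,f_1,\ldots,f_k)$ of positive integers is the \emph{$f$-vector} of a simplicial complex $\Delta$ if $\Delta$ has exactly $f_i$ faces with $i$ vertices for $0\leq i\leq k$, and has no larger face. The empty face gives $f_0=1$.

Our first result answers a question of Kubitzke and Welker \cite[Question 4.4]{KW}, in the form recorded by Brenti \cite[Problem 2.10]{Brenti}.

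\begin{theorem}\label{thm:KW}
Let $h(t)=\sum_{i=0}^d h_it^i\in\N[t]$ have only real zeros. Suppose that $1=h_0<h_1<\cdots<h_k$ for some $0\leq k\leq d$. Then
\[
 (h_0,\ h_1-h_0,\ \ldots,\ h_k-h_{k-1})
\]
is the $f$-vector of a simplicial complex.
\end{theorem}

The question comes from the theory of polytopes. A finite sequence is an \emph{$O$-sequence} if it counts, by degree, the elements of a \emph{multicomplex}, that is, a nonempty set of monomials closed under taking divisors. Every $f$-vector is an $O$-sequence. The $g$-theorem of Billera and Lee and of Stanley reads as follows.

\begin{theorem}[\cite{BL,Stanley80}]\label{thm:g}
An integer vector $(h_0,\ldots,h_d)$ is the $h$-vector of a simplicial $d$-dimensional convex polytope if and only if $h_i=h_{d-i}$ for all $i$ and $(h_0,h_1-h_0,\ldots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$ is an $O$-sequence.
\end{theorem}

Brenti \cite[Problem 2.9]{Brenti} asked whether every monic palindromic real-rooted polynomial in $\N[t]$ is the $h$-polynomial of a simplicial polytope, and he observed that this would follow from the statement of Theorem \ref{thm:KW}. Guo and Kang \cite{GK} recently solved Brenti's problem by lifting a multicomplex that realizes the $\gamma$-vector of $h(t)$. Their method needs palindromicity, without which there is no $\gamma$-vector, and it produces a multicomplex rather than a simplicial complex. Conclusions of the type in Theorem \ref{thm:KW} were known for special families, such as the numerators of Veronese series \cite[Theorem 1.1]{KW}.

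The differences in Theorem \ref{thm:KW} are the initial coefficients of $(1-t)h(t)$. So Theorem \ref{thm:KW} is a special case of our main theorem, in which coefficients of both signs are allowed.

\begin{theorem}\label{thm:main}
Let $A(t)=1+a_1t+\cdots+a_nt^n\in\Z[t]$ have only real zeros, at least one of which lies in $(0,1]$. If $a_1,\ldots,a_k$ are positive, then $(1,a_1,\ldots,a_k)$ is the $f$-vector of a simplicial complex.
\end{theorem}

\begin{corollary}\label{cor:higher}
Let $h(t)\in\Z[t]$ have constant term $1$ and only real zeros, and let $r\geq1$. Then the coefficients of $(1-t)^rh(t)$ that precede the first nonpositive coefficient form the $f$-vector of a simplicial complex.
\end{corollary}

For instance, Corollary \ref{cor:higher} applies to the generating polynomial of the matchings of any graph \cite{HL}, to the independence polynomial of any claw-free graph \cite{CS}, and to the $h$-polynomial of the barycentric subdivision of any simplicial complex with nonnegative $h$-vector \cite{BW}.

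Our method also shows that much less than real-rootedness is needed in Brenti's problem. Condition \eqref{eq:newton} below is a weak form of Newton's inequalities \cite[Theorem 51]{HLP}, so the next result contains the main theorem of \cite{GK}.

\begin{theorem}\label{thm:newton}
Let $h_0=1,h_1,\ldots,h_d$ be positive integers such that
\begin{equation}\label{eq:newton}
 i\,h_i^2\geq(i+1)\,h_{i-1}h_{i+1}\qquad\text{for }1\leq i\leq d-1.
\end{equation}
If $h_0\leq\cdots\leq h_k$, then $(h_0,h_1-h_0,\ldots,h_k-h_{k-1})$ is an $O$-sequence. If $(h_0,\ldots,h_d)$ is palindromic, then it is the $h$-vector of a simplicial convex polytope.
\end{theorem}

\begin{remark}\label{rem:example}
In contrast, Theorem \ref{thm:KW} does not follow even from the full Newton inequalities. Take $d=17$, $h_0=h_{17}=1$, and $h_i=\frac{18}{17}\binom{17}{i}$ for $1\leq i\leq16$. These are integers, and the sequence $h_i/\binom{17}{i}$ is log-concave. The differences begin with $1,17,126,576$. But $126=\binom{16}{2}+\binom61$, so by Theorem \ref{thm:KKM} below a graph with $126$ edges has at most $\binom{16}{3}+\binom62=575$ triangles. This vector has $\gamma_2=-7$, so it also shows that Theorem \ref{thm:newton} covers polynomials that are not $\gamma$-nonnegative.
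\end{remark}

We now describe the ingredients of the proofs. For positive integers $a$ and $j$, there is a unique expansion
\begin{equation}\label{eq:expansion}
 a=\binom{c_j}{j}+\binom{c_{j-1}}{j-1}+\cdots+\binom{c_s}{s},
 \qquad c_j>\cdots>c_s\geq s\geq1.
\end{equation}
Put $a^{(j)}=\sum_{i=s}^j\binom{c_i}{i+1}$ and $0^{(j)}=0$. The first ingredient consists of the theorems of Kruskal--Katona and Macaulay.

\begin{theorem}[\cite{Katona,Kruskal,Macaulay}]\label{thm:KKM}
A sequence $(1,a_1,\ldots,a_k)$ of positive integers is the $f$-vector of a simplicial complex if and only if $a_{j+1}\leq a_j^{(j)}$ for $1\leq j<k$. A sequence $(1,a_1,\ldots,a_k)$ of nonnegative integers is an $O$-sequence if and only if $a_{j+1}\leq a_j+a_j^{(j)}$ for $1\leq j<k$.
\end{theorem}

Write $a=\binom mj$, where $m\geq j$ is a real number. Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lovasz} says that $(j+1)a^{(j)}\leq(m-j)a$. The second ingredient is a converse, in which $m-j$ is lowered by one.

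\begin{theorem}\label{thm:criterion}
Let $a$ and $j$ be positive integers, and write $a=\binom mj$ with $m\geq j$ real. If an integer $a'$ satisfies
\[
 (j+1)\,a'\leq(m-j-1)\,a,
\]
then $a'\leq a^{(j)}$.
\end{theorem}

The third and main ingredient supplies exactly this margin, provided that $A(t)$ has no factor $1+t$.

\begin{theorem}\label{thm:estimate}
Let $A(t)$ and $k$ be as in Theorem \ref{thm:main}, and suppose that $A(-1)\neq0$. Put $\rho_j=(j+1)a_{j+1}/a_j$. Then
\begin{equation}\label{eq:estimate}
 a_j\geq\binom{\rho_j+j+1}{j}\qquad\text{for }1\leq j\leq k-1.
\end{equation}
\end{theorem}

When $A(-1)\neq0$, Theorem \ref{thm:main} follows at once from Theorems \ref{thm:KKM}, \ref{thm:criterion} and \ref{thm:estimate}. A factor $1+t$ is accounted for by taking a cone. We prove Theorems \ref{thm:criterion} and \ref{thm:estimate} in Sections \ref{sec:criterion} and \ref{sec:estimate}, and we deduce Theorems \ref{thm:main} and \ref{thm:newton} in Section \ref{sec:main}.

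\begin{remark}
Bell and Skandera \cite{BS} proved that the coefficients of a real-rooted polynomial in $\N[t]$ with constant term $1$ form an $O$-sequence. Mu and Welker \cite{MW} gave another proof, comparing the coefficients with real binomial coefficients by means of Newton's inequalities. Our proof of Theorem \ref{thm:newton} is in the same spirit. Bell and Skandera also conjectured that these coefficients form an $f$-vector. That statement concerns polynomials with no positive zero, and we neither use it nor prove it.

By Remark \ref{rem:example}, Theorem \ref{thm:KW} requires an input beyond Newton's inequalities. Ours is arithmetic: the nonzero integers $a_n$ and $A(-1)$ have absolute value at least $1$, which forces the zeros of $A(t)$ to spread out. This use of norms goes back to the work of Schur \cite{Schur} and Siegel \cite{Siegel} on traces of algebraic integers. We then control the spread under repeated differentiation. Following a single quantity through successive derivatives is the scheme of Gurvits's capacity method \cite{Gurvits}. Evaluation at a nonreal point was used for a related purpose by Tao \cite{Tao}.
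\end{remark}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

In this section we compare $a^{(j)}$ with the piecewise linear function that interpolates its values at the binomial coefficients. The error is controlled term by term by the following inequality.

\begin{lemma}\label{lem:term}
Let $i,j,D,e$ be integers with $1\leq i<j$, $D\geq1$ and $0\leq e\leq D$. Then
\begin{equation}\label{eq:term}
 \left(e+\frac{e+1}{j}\right)\binom{i+D-e}{i}\leq\binom{i+D}{i+1}+1.
\end{equation}
\end{lemma}

\begin{proof}
For $e=0$, this follows from $\binom{i+D}{i+1}=\frac{D}{i+1}\binom{i+D}{i}$ and $i+1\leq j$.

For $e=1$, the left-hand side of \eqref{eq:term} minus $\binom{i+D}{i+1}$ equals
\[
 \left(\frac2j-\frac{D-1}{i+1}\right)\binom{i+D-1}{i}.
\]
This is nonpositive if $D\geq3$. It equals $2(i+1)/j-1\leq1$ if $D=2$, and it equals $2/j\leq1$ if $D=1$.

For $e=j=2$, we have $i=1$, and \eqref{eq:term} reduces to $(D-3)^2\geq0$.

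In the remaining cases $e\geq2$ and $e+(e+1)/j\leq2e-1$. For an integer $l$, let $F(l)$ be the coefficient of $t^{D-l}$ in $(1-t)^{-i-1}$. Thus $F(l)=\binom{i+D-l}{i}$ for $l\leq D$, and $F(l)=0$ for $l>D$. The second differences of $F$ are coefficients of $(1-t)^{-i+1}$, so $F$ is convex. Hence
\[
 (2e-1)F(e)\leq\sum_{l=1}^{2e-1}F(l)\leq\sum_{l=1}^{D}F(l)=\binom{i+D}{i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Expand $a$ as in \eqref{eq:expansion}, and put $M=c_j$ and $D=M-j$. Then $M\leq m<M+1$. If $D=0$, the hypothesis gives $a'<0$ and there is nothing to prove. So assume that $D\geq1$.

For $u\geq j$, regard $\binom{u}{j+1}=\frac{u-j}{j+1}\binom uj$ as a function of $\binom uj$. Its derivative is
\[
 \frac1{j+1}\left(u-j+\Bigl(\sum_{l=0}^{j-1}\frac1{u-l}\Bigr)^{-1}\right),
\]
which increases with $u$. So this function is convex. Its chord from $u=M$ to $u=M+1$ has slope $\binom Mj/\binom M{j-1}=(D+1)/j$. Therefore
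\[
 \binom m{j+1}\leq\binom M{j+1}+\frac{D+1}{j}\sum_{i=s}^{j-1}\binom{c_i}{i}.
\]
For $s\leq i<j$, write $c_i=i+D-e_i$, so that $0\leq e_i\leq D$. Since $i+1\leq j$,
\[
 a^{(j)}\geq\binom M{j+1}+\sum_{i=s}^{j-1}\frac{D-e_i}{j}\binom{c_i}{i}.
\]
We have $(m-j-1)a=(j+1)\binom m{j+1}-a$. So the last two inequalities and Lemma \ref{lem:term} give
\begin{align*}
 (m-j-1)a-(j+1)a^{(j)}
 &\leq\sum_{i=s}^{j-1}\left(e_i+\frac{e_i+1}{j}\right)\binom{c_i}{i}-\binom Mj\\
 &\leq j-1+\sum_{i=1}^{j-1}\binom{i+D}{i+1}-\binom Mj\\
 &\leq j-1,
\end{align*}
where the last step uses $\binom Mj=\sum_{r=0}^j\binom{r+D-1}{r}$. It follows that $a'<a^{(j)}+1$. As $a'$ is an integer, $a'\leq a^{(j)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

Throughout this section, $A(t)$ satisfies the hypotheses of Theorem \ref{thm:estimate}, $k\geq2$ and $a_0=1$. All logarithms are natural. For $0\leq i\leq k-2$, the $i$-th derivative of $A(t)$ has only real zeros, so we may write
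\[
 A_i(t)=\frac{1}{i!\,a_i}\frac{d^i}{dt^i}A(t)=\prod_{x\in X_i}(1+xt),
\]
where $X_i$ is a multiset of $n-i$ nonzero real numbers. We need the following properties of these multisets.
\begin{itemize}
\item Since $A_i(t)=1+\rho_it+\frac12\rho_i\rho_{i+1}t^2+\cdots+\binom ni\frac{a_n}{a_i}t^{n-i}$, we have
\begin{equation}\label{eq:moments}
 \sum_{x\in X_i}x=\rho_i,\quad
 \sum_{x\in X_i}x^2=\rho_i(\rho_i-\rho_{i+1}),\quad
 \prod_{x\in X_i}|x|=\binom ni\frac{|a_n|}{a_i}.
\end{equation}

\item Since $a_n$ and $A(-1)$ are nonzero integers, we have
\begin{equation}\label{eq:norms}
 \prod_{x\in X_0}|x|\geq1,\qquad\prod_{x\in X_0}|x-1|\geq1.
\end{equation}

\item Each $X_i$ contains an element $x\leq-1$. Equivalently, each $A_i(t)$ has a zero in $(0,1]$. For $i=0$ this is assumed. If $A_i(t_0)=0$ with $t_0>0$, then $A_i(0)=1$ and $A_i'(0)=\rho_i>0$ force $A_i'(t)$ to vanish somewhere in $(0,t_0)$. So the claim follows by induction.
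\end{itemize}

The next lemma transfers the arithmetic information \eqref{eq:norms} from $X_0$ to $X_i$.

\begin{lemma}\label{lem:spread}
Let $\eta>0$ and $q(x)=(x-1)^2+\eta x^2$. For $0\leq i\leq k-2$ and $N=n-i$, we have
\[
 \sum_{x\in X_i}\log q(x)\geq
 \frac{N}{n-1}\Bigl((N-1)\log(1+\eta)+i\log\eta\Bigr)
 +2\log\frac{\binom ni}{a_i}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the complex number with real part $-1$ and imaginary part $\sqrt\eta$. For $0\leq l\leq i$, let $p_l(t)$ be the monic scalar multiple of $A_l(t)$. Its zeros are the numbers $z=-1/x$ with $x\in X_l$, and $|\zeta-z|^2=q(x)/x^2$. Put
\[
 T_l=\log\frac{|p_l(\zeta)|^2}{\eta^{\,n-l}}=\sum_{x\in X_l}\log\frac{q(x)}{\eta x^2}.
\]
The zeros $z$ of $p_l(t)$ are real, so the inequality of arithmetic and geometric means gives
\[
 \left|\frac{p_l'(\zeta)}{p_l(\zeta)}\right|
 \geq\left|\operatorname{Im}\sum_z\frac1{\zeta-z}\right|
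 =\sum_z\frac{\sqrt\eta}{|\zeta-z|^2}
 \geq\frac{n-l}{\sqrt\eta}\exp\left(-\frac{T_l}{n-l}\right).
\]
Since $p_{l+1}=p_l'/(n-l)$, this says that $T_{l+1}\geq\frac{n-l-2}{n-l}\,T_l$ for $l<i$. Hence
\begin{equation}\label{eq:T}
 T_i\geq\theta T_0,\qquad\text{where }\theta=\frac{N(N-1)}{n(n-1)}\in(0,1].
\end{equation}

The weighted inequality of arithmetic and geometric means gives
\[
 q(x)\geq(1+\eta)\,|x-1|^{2/(1+\eta)}\,|x|^{2\eta/(1+\eta)}.
\]
By \eqref{eq:norms}, we get $\prod_{x\in X_0}q(x)\geq(1+\eta)^n$, and so
\[
 T_0\geq n\log\frac{1+\eta}{\eta}-2\log|a_n|.
\]
Together with \eqref{eq:moments} and \eqref{eq:T}, this yields
\begin{align*}
 \sum_{x\in X_i}\log q(x)
 &=T_i+N\log\eta+2\log|a_n|+2\log\frac{\binom ni}{a_i}\\
 &\geq\frac{N(N-1)}{n-1}\log\frac{1+\eta}{\eta}+N\log\eta+2\log\frac{\binom ni}{a_i},
\end{align*}
where we dropped the nonnegative term $2(1-\theta)\log|a_n|$. Since $n-1=(N-1)+i$, this is the stated inequality.
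\end{proof}

We shall prove \eqref{eq:estimate} by induction. For the inductive step, fix $1\leq i\leq k-2$ and set
\[
 j=i+1,\quad N=n-i,\quad\rho=\rho_i,\quad\mu=\frac{j+1}{j},\quad R=\frac\rho j+\frac12.
\]
We also set
\begin{gather*}
 S=\sum_{x\in X_i}x(x-1)=\rho(\rho-\rho_j-1),\\
 E=\log\frac{a_i}{\binom{\rho+i+1}{i}},\qquad
 L=\log\frac{\binom ni}{\binom{\rho+i+1}{i}}=\sum_{l=1}^i\log\frac{N+l}{\rho+l+1}.
\end{gather*}
Thus $S$ measures the drop from $\rho_i$ to $\rho_{i+1}$, and $E$ measures the surplus in \eqref{eq:estimate} at the index $i$. Since $\rho_j>0$ and $X_i$ has an element $x\leq-1$, the second formula in \eqref{eq:moments} gives $\rho^2>1$. So $\rho>1$.

The step from $i$ to $j$ will be immediate when $S\geq R$. The following lemma shows that otherwise the surplus makes up for the shortfall.

\begin{lemma}\label{lem:dichotomy}
If $S<R$, then
\begin{equation}\label{eq:N}
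 N>\rho-\frac\rho j+\frac72
\end{equation}
and
\begin{equation}\label{eq:SE}
 S+\mu E\geq R+\mu\max\{L,0\}.
\end{equation}
\end{lemma}

\begin{proof}
As $X_i$ has an element $x\leq-1$, we have
\[
 S=\sum_{x\in X_i}(x-1)^2+\rho-N\geq4+\rho-N.
\]
This gives \eqref{eq:N}. Since $\rho>1$ and $j\geq2$, it follows that $N\geq5$.

Take $\eta=i/(i+2)\geq1/3$ in Lemma \ref{lem:spread}. Then $1+\eta=2/\mu$, so that $q(x)-1=\frac2\mu(x^2-\mu x)$ and
\[
 \sum_{x\in X_i}\bigl(q(x)-1\bigr)=\frac2\mu\left(S-\frac\rho j\right).
\]
The function $y-1-\log y$ is nonnegative for $y>0$ and increasing for $y\geq1$. At an element $x\leq-1$ of $X_i$ we have $q(x)\geq13/3$, and so
\[
 q(x)-1-\log q(x)\geq\frac{10}3-\log\frac{13}3>1.86.
\]
Hence Lemma \ref{lem:spread} gives
\begin{equation}\label{eq:phi}
 \frac2\mu\left(S-\frac\rho j\right)\geq1.86+\varphi+2L-2E,
\end{equation}
where
\[
 \varphi=\frac{N}{N+i-1}\,\beta,\qquad
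 \beta=(N-1)\log(1+\eta)-i\log\left(1+\frac2i\right).
\]
We claim that
\begin{equation}\label{eq:claim}
 \varphi+2\min\{L,0\}>-0.85.
\end{equation}
Given this, the right-hand side of \eqref{eq:phi} is at least $1+2\max\{L,0\}-2E$. Multiplying by $\mu/2\geq1/2$ then gives \eqref{eq:SE}.

It remains to check \eqref{eq:claim}. We always have $\beta>4\log(4/3)-2>-0.85$, and hence $\varphi>-0.85$. This settles the case $L\geq0$.

Suppose that $L<0$. Then $N<\rho+1$, and \eqref{eq:N} gives
\[
 i(N-1)<i\rho<j(N-7/2).
\]
This has two consequences. First, $\rho+l+1<\frac ji(N+l)$ for $1\leq l\leq i$, so that
\[
 2L>-2i\log(1+1/i)>-2.
\]
Second, $N>(5i+7)/2$, and in particular $N/(N+i-1)>5/7$.
\begin{itemize}
\item If $i=1$, then $N\geq7$ and
\[
 \varphi+2L>6\log(4/3)-\log3-2\log2>-0.8.
\]
\item If $i=2$, then $N\geq9$ and $\beta\geq8\log(3/2)-2\log2>1.8$.
\item If $i\geq3$, then $N\geq12$ and $\beta>11\log(3/2)-2>1.8$.
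\end{itemize}
In the last two cases, $\varphi+2L>9/7-2>-0.8$. This proves \eqref{eq:claim}.
\end{proof}

We are now ready to carry out the induction.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
By \eqref{eq:norms} and the inequality of arithmetic and geometric means, $\sum_{x\in X_0}(x-1)^2\geq n$. In view of \eqref{eq:moments}, this says that $\rho_0(\rho_0-\rho_1)\geq2\rho_0$. Thus $a_1=\rho_0\geq\rho_1+2$, which is \eqref{eq:estimate} at the index $1$.

Now let $1\leq i\leq k-2$, keep the notation above, and assume that \eqref{eq:estimate} holds at the index $i$. This means that $E\geq0$. Put
\[
 \Psi=\sum_{l=1}^j\frac1{\rho+l}.
\]
On the one hand,
\[
 j!\,a_j=\rho\,i!\,a_i=\exp(E)\,\frac{\rho}{\rho+1}\prod_{l=1}^j(\rho+l).
\]
On the other hand, the numbers $\rho_j+l+1=\rho+l-S/\rho$ are positive, so the inequality $1-y\leq\exp(-y)$ gives
\[
 j!\binom{\rho_j+j+1}{j}=\prod_{l=1}^j\left(\rho+l-\frac S\rho\right)
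 \leq\exp\left(-\frac{\Psi S}{\rho}\right)\prod_{l=1}^j(\rho+l).
\]
To obtain \eqref{eq:estimate} at the index $j$, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
 \rho E+\Psi S\geq\rho\log(1+1/\rho).
\end{equation}
The convexity of $1/y$ gives $\Psi\geq j/\bigl(\rho+\frac{j+1}2\bigr)$ and $\log(1+1/\rho)\leq\frac12\bigl(\frac1\rho+\frac1{\rho+1}\bigr)$. Hence
\begin{equation}\label{eq:PsiR}
 \Psi R\geq1-\frac1{2\rho+j+1}\geq1-\frac1{2\rho+2}\geq\rho\log(1+1/\rho).
\end{equation}
We distinguish three cases.

\smallskip
\noindent\emph{Case 1: $S\geq R$.} Since $E\geq0$, \eqref{eq:goal} follows from \eqref{eq:PsiR}.

\smallskip
\noindent\emph{Case 2: $S<R$ and $\mu\Psi\leq\rho$.} By $E\geq0$ and \eqref{eq:SE},
\[
 \rho E+\Psi S\geq\Psi(S+\mu E)\geq\Psi R,
\]
and \eqref{eq:PsiR} applies again.

\smallskip
\noindent\emph{Case 3: $S<R$ and $\mu\Psi>\rho$.} Since $\Psi\leq j/(\rho+1)$, we have $2\rho<\rho(\rho+1)<j+1$, and so $\rho/j<1$. Then \eqref{eq:N} gives $N-\rho-1>3/2$. As $\log(1+3y/2)\geq y$ for $0\leq y\leq1/3$, we obtain
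\[
 L\geq\sum_{l=2}^j\log\left(1+\frac{3}{2(\rho+l)}\right)
 \geq\Psi-\frac1{\rho+1}>\Psi-\frac12.
\]
Note that $S=\sum_{x\in X_i}x^2-\rho\geq-\rho$, and that $(R+\rho)/\mu=\rho+\frac1{2\mu}>\frac43$. Using \eqref{eq:SE}, we conclude that
\begin{align*}
 \rho E+\Psi S
 &=\frac\rho\mu(S+\mu E)+\left(\Psi-\frac\rho\mu\right)S\\
 &\geq\frac\rho\mu(R+\mu L)-\rho\left(\Psi-\frac\rho\mu\right)\\
 &=\rho\left(L-\Psi+\frac{R+\rho}{\mu}\right)>\frac56\,\rho.
\end{align*}
Since $5/6>\log2>\log(1+1/\rho)$, this proves \eqref{eq:goal} and completes the induction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:newton}}\label{sec:main}

We first prove Theorem \ref{thm:main}. Taking $A(t)=(1-t)h(t)$ and $A(t)=(1-t)^rh(t)$ then gives Theorem \ref{thm:KW} and Corollary \ref{cor:higher}, respectively.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on the degree of $A(t)$. The statement is trivial for $k\leq1$, so let $k\geq2$.

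Suppose first that $A(-1)\neq0$. For $1\leq j\leq k-1$, write $a_j=\binom mj$ with $m\geq j$ real. Theorem \ref{thm:estimate} gives $m\geq\rho_j+j+1$, and hence
\[
 (j+1)a_{j+1}=\rho_ja_j\leq(m-j-1)a_j.
\]
By Theorem \ref{thm:criterion}, we have $a_{j+1}\leq a_j^{(j)}$. So the required complex exists by Theorem \ref{thm:KKM}.

Suppose next that $A(t)=(1+t)B(t)$. Then $B(t)=\sum_ib_it^i$ has integer coefficients, constant term $1$, only real zeros, and a zero in $(0,1]$. We claim that $b_1,\ldots,b_{k-1}$ are positive. Otherwise, take $1\leq r\leq k-1$ with $b_r\leq0$. Since $a_r=b_r+b_{r-1}$ and $a_{r+1}=b_{r+1}+b_r$ are positive, both $b_{r-1}$ and $b_{r+1}$ exceed $|b_r|$. Thus $b_{r-1}b_{r+1}>b_r^2$. This contradicts Newton's inequalities, which hold for real zeros of either sign \cite[Theorem 51]{HLP}.

If $b_k>0$, then by induction there is a simplicial complex with $f$-vector $(1,b_1,\ldots,b_k)$. In the cone over it, the faces with at most $k$ vertices form a complex with $f$-vector $(1,a_1,\ldots,a_k)$.

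If $b_k\leq0$, then by induction there is a simplicial complex with $f$-vector $(1,b_1,\ldots,b_{k-1})$. The cone over it has $f$-vector $(1,a_1,\ldots,a_{k-1},b_{k-1})$. Since $a_k\leq b_{k-1}$, we obtain the required complex by deleting $b_{k-1}-a_k$ faces with $k$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
Put $r_i=(i+1)h_{i+1}/h_i$ and $g_i=h_i-h_{i-1}$. Condition \eqref{eq:newton} says that $r_0\geq r_1\geq\cdots\geq r_{d-1}$. By Theorem \ref{thm:KKM}, we must show that $g_{j+1}\leq g_j+g_j^{(j)}$ for $1\leq j\leq k-1$. We may assume that $g_{j+1}>0$. Writing $r=r_{j-1}$, we then have $r\geq r_j>j+1$.

Since $(j-1)!\,h_{j-1}=r_0\cdots r_{j-2}\geq r^{j-1}$, we have
\[
 g_j=\frac{r-j}{j}\,h_{j-1}\geq\frac{r^{j-1}(r-j)}{j!}\geq\binom{r-1}{j}.
\]
So $g_j=\binom mj$ for some real $m\geq r-1$. Moreover, $g_j=h_j(r-j)/r$ and $(j+1)g_{j+1}=h_j(r_j-j-1)$, whence
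\[
 \frac{(j+1)g_{j+1}}{g_j}\leq\frac{r(r-j-1)}{r-j}<r-1\leq m.
\]
Thus $(j+1)(g_{j+1}-g_j)\leq(m-j-1)g_j$. By Theorem \ref{thm:criterion}, $g_{j+1}-g_j\leq g_j^{(j)}$, which proves the first assertion.

Finally, suppose that $(h_0,\ldots,h_d)$ is palindromic. By \eqref{eq:newton} it is log-concave, and therefore $h_0\leq\cdots\leq h_{\lfloor d/2\rfloor}$. The second assertion now follows from the first one and Theorem \ref{thm:g}.
\end{proof}

\end{document}
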